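\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
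\newcommand{\wt}{\widetilde}
\newcommand{\red}{\mathrm{red}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ld}{ld}

\title{\textbf{Planar Novikov--Shubin invariants for circular elements with arbitrary finite-dimensional covariance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the behavior at the origin of the Brown measure of every centered circular element over a finite-dimensional $C^*$-algebra. This class covers block variance profiles with arbitrary batch sizes, as well as all linear combinations of free circular elements with matrix coefficients. The mass of the atom at zero is the maximum of a defect function on sequences of subspaces. The remaining density is asymptotic to a positive multiple of $|z|^{2\kappa-2}$ and has a convergent Puiseux expansion. Here $\kappa$ is the speed at which a radical operation moves the maximizing sequences. In dimension at most $K$ its possible values are exactly the fractions $p/q$ with $1\le p,q\le K$. Kr\"uger and Renfrew had found the exponent for independent blocks of equal size whose variance profile has support. As an application, a homogeneous polynomial in free circular elements with $q$ irreducible factors has planar Novikov--Shubin invariant $2/q$. The proof combines a conservation law for the Dyson equation with a geodesically convex variational principle.
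\end{abstract}

\section{Introduction}

Many non-Hermitian random matrices are assembled from a bounded number of large centered blocks. The blocks may vanish, differ in size or be correlated with each other. In the limit of large dimension such a matrix is described by a circular element $\fc$ over a finite-dimensional $C^*$-algebra $\cB$. The algebra $\cB=\C^K$ corresponds to independent blocks, as in the directed stochastic block model with $K$ batches. The algebra $\cB=\C^{K\times K}$ corresponds to sums $\fc=\sum_ja_j\otimes\fc_j$ of free circular elements with matrix coefficients.

The role of the eigenvalue distribution is played by the Brown measure $\mu$ of $\fc$ \cite{Brown}. If the covariance of $\fc$ is bounded from above and below, then $\mu$ has a bounded positive density $\sigma$ on a disk \cite{AEK,AK}. Without the lower bound $\mu$ can have an atom at the origin, and $\sigma$ can diverge or vanish there \cite{CHNR}. The accumulation of non-zero spectrum at this point is measured by the planar Novikov--Shubin invariant
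\begin{equation}\label{eq:NS}
c_{\rm NS}:=\lim_{t\downarrow0}\frac{\log\mu(\{0<|z|\le t\})}{\log t}\,.
\end{equation}
Kr\"uger and Renfrew \cite{KR} introduced this invariant and computed it when $\cB=\C^K$, all batches have the same size, and the variance profile is irreducible and has support. The last condition means that the profile dominates a positive multiple of a permutation matrix, and it rules out an atom. They proved that $\log\sigma(z)/\log|z|\to2\kappa-2$, where $\kappa\in(0,1]$ is a minimum over the cycles of a graph built from the zero pattern of the profile.

In this work we remove all of these assumptions, including the commutativity of $\cB$, and we replace the logarithmic limit by a convergent expansion. Two features are absent from the setting of \cite{KR}. In the presence of an atom the exponent $\kappa$ can be any positive rational number. For correlated blocks, different block triangular forms of the same element can have different cycle minima, and only the largest of them gives $\kappa$.

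In the Hermitian case the singularity at zero was determined for block variance profiles in \cite{KRH}. For matrix coefficients, Kargin characterized the non-singular case \cite{Kar1} and classified pencils with two coefficients \cite{Kar2}. A further classification by the same author, quoted in \cite{Kar2}, expresses the exponent of a full Hermitian pencil through its Loewy length, that is, the length of its radical series. In our formula $1/\kappa$ can be read as a Loewy length per period of an infinite periodic object, in which certain trivial factors are not counted.

The proof in \cite{KR} assigns an exponent to each component of the solution of the Dyson equation. For noncommutative $\cB$ this is not available, since the eigenvectors of the solution move with $z$. We use instead an exact identity, Lemma~\ref{lem:flux}, which expresses the mass of a punctured disk as a flux through any one of a family of optimal cuts. If this mass is small, then so is the radical of an associated matrix algebra, and long non-vanishing products in the radical yield a lower bound on the mass. The matching upper bound comes from a holomorphic family of test points in a variational problem.

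Several ingredients have precedents. Our functional is a noncommutative version of the one in \cite{KR}. Other variational formulas for Fuglede--Kadison determinants appear in \cite{MaiS,Kar3}, and geodesic convexity is used in \cite{Kar3}. The formula for the atom has the form of the min-max theorem for degrees of Dieudonn\'e determinants \cite{Hirai}. We use King's notion of semistability \cite{King}. The filtration in Lemma~\ref{lem:gap} is modeled on the filtrations with semisimple windows of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}.

\bigskip
\noindent{\bf Notation}: We write $x\lesssim y$ if $x\le Cy$ with a constant that does not depend on the parameters $\tau$, $\eta$ and $\zeta$ used below. Inequalities between matrices are meant in the sense of quadratic forms, and scalars stand for multiples of the identity. We set $|x|^2:=x^*x$, and $P^\perp:=1-P$ for an orthogonal projection $P$.

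\section{Main results}

Let $E=E_1\oplus\dots\oplus E_s=\C^K$ and $\cB=\bigoplus_i\End(E_i)$. We equip $\cB$ with a trace $\avg{x}=\sum_i\alpha_i\Tr x_i$, where the $\alpha_i>0$ are arbitrary real weights with $\avg1=1$. Let $\cS:\cB\to\cB$ be completely positive, and let $\cS^*$ be its adjoint for the scalar product $\avg{x^*y}$. We fix a Kraus representation
\[
\cS x=\sum_{j=1}^ma_jxa_j^*\,,\qquad \cS^*x=\sum_{j=1}^m\omega_j\,a_j^*xa_j\,,
\]
in which each $a_j$ maps one summand $E_i$ into one summand $E_{i'}$ and vanishes on the others. Then $\omega_j=\alpha_{i'}/\alpha_i$.

Let $\fc$ be a centered $\cB$-valued circular element with covariance $\cS$, in a tracial $W^*$-probability space with trace preserving conditional expectation $\E$ onto $\cB$. Thus its only non-zero $\cB$-valued free cumulants are $\E[\fc x\fc^*]=\cS x$ and $\E[\fc^*x\fc]=\cS^*x$. Its Brown measure $\mu$ is radially symmetric. A block variance profile $(s_{ik})$ with batch proportions $\alpha_i$ is the case $E_i=\C$ and $(\cS x)_i=\sum_ks_{ik}\alpha_kx_k$.

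By a \emph{subspace} of $E$ we always mean the range $X$ of a projection $P\in\cB$. We write $\dim X:=\avg P$ for its weighted dimension and $\dim_\C X$ for the usual one. We put $\cA X:=\sum_ja_jX=\ran\cS P$. The map $\cS$ is \emph{irreducible} if $\cS\neq0$ and $\cA X\subset X$ holds only for $X=0$ and $X=E$. In that case $\cA E=E$, and $\cS^*$ is irreducible as well. We assume irreducibility everywhere except in Corollary~\ref{cor:general}, which removes it.

\begin{definition}\label{def:cuts}
A \emph{cut} is a sequence $U=(U_n)_{n\in\Z}$ of subspaces with $U_n=0$ for $n\ll0$ and $U_n=E$ for $n\gg0$. Inclusions, sums and intersections of cuts are taken termwise. We set
\[
U_n^+:=\cA U_n+U_{n-1}\,,\qquad \df U:=\sum_{n\in\Z}(\dim U_n-\dim U_n^+)\,,\qquad \ord U:=\min\{n:U_n\ne0\}\,.
\]
A cut is \emph{optimal} if it maximizes the defect $\df$. It is \emph{reduced} if $U_{n-1}\subset\cA U_n$ for all $n$. For an optimal cut $U$, let $\rad U$ be the intersection of the maximal elements among the optimal cuts $U'\subsetneq U$. Let $RU$ be the largest reduced cut contained in $\rad U$.
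\end{definition}

We will see that optimal cuts exist and that $RU$ is a well defined optimal cut. Our main theorem says that the speed of the iterates of $R$ is the exponent of the singularity.

\begin{theorem}\label{thm:main}
Let $\cS$ be irreducible. Then $\mu=\varrho\,\delta_0+\sigma(z)\,\dd^2z$, and the following hold.
\begin{enumerate}
\item[(i)] The atom has mass $\varrho=\max_U\df U$.
\item[(ii)] The limit
\begin{equation}\label{eq:kappa}
\kappa:=\lim_{k\to\infty}\frac{\ord R^kU}{k}
\end{equation}
exists and is the same for all optimal cuts $U$. There are $D\in\N$ and a function $\phi$, holomorphic near $0$ with $\phi(0)>0$, such that for all small $z\ne0$
\begin{equation}\label{eq:main}
\sigma(z)=|z|^{2\kappa-2}\,\phi\bigl(|z|^{2/D}\bigr)\,.
\end{equation}
\item[(iii)] We have $\kappa=p/q$ with integers $1\le p,q\le K$. Conversely, every fraction $p/q$ of positive integers occurs for $\cB=\C^{\max\{p,q\}}$ with a suitable trace and covariance.
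\end{enumerate}
\end{theorem}

In particular, for given weights, $\varrho$ and $\kappa$ depend only on the linear span of the $a_j$. Finitely many iterations of $R$ determine $\kappa$. Indeed, there is an increasing optimal cut $W$ of order zero, and $|\ord R^kW-k\kappa|\le K$ for all $k$ by Proposition~\ref{prop:cycles}. For $k>2K^3$ only one fraction in (iii) satisfies this inequality. We do not obtain a closed formula for the constant $\phi(0)$.

\begin{corollary}[Novikov--Shubin invariant]\label{cor:general}
Let $\cS$ be any completely positive map on $\cB$. Choose a maximal chain of $\cA$-invariant subspaces, and let $e_1,e_2,\dots$ be the differences of consecutive projections in the chain. Each compression $x\mapsto e_l(\cS x)e_l$ on $e_l\cB e_l$ is zero or irreducible. If all of them vanish, then $\mu=\delta_0$. Otherwise \eqref{eq:main} holds, with $\kappa$ the smallest exponent of a non-zero compression, and $c_{\rm NS}=2\kappa$.
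\end{corollary}

The Brown measure of a non-constant polynomial in free circular elements, without adjoints, is absolutely continuous \cite{CKMYZ}. It is the limiting eigenvalue distribution of the same polynomial in independent Ginibre matrices \cite{Han}. For homogeneous polynomials we obtain its singularity.

\begin{corollary}[Homogeneous polynomials]\label{cor:poly}
Let $f=f_1\cdots f_q$, $q\ge1$, where each $f_l$ is a homogeneous noncommutative polynomial of positive degree that is not a product of two polynomials of positive degree. Then the Brown measure of $f(\fc_1,\dots,\fc_m)$ has no atom at zero, and its density is $(C+o(1))|z|^{2/q-2}$ as $z\to0$, for some $C>0$.
\end{corollary}

To compare with \cite{KR}, we rewrite \eqref{eq:kappa} in Proposition~\ref{prop:cycles} as a maximum, over block triangular normal forms, of a minimum over cycles. For $\cB=\C^K$ all normal forms have the same graph. If in addition the batches have equal size and the profile has support, this is the graph of \cite{KR} (Example~\ref{ex:KR}). In general the maximum cannot be omitted (Example~\ref{ex:cancel}).

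\section{The Dyson equation and the mass of the atom}

For $\tau=|z|^2>0$ and $\eta>0$ let
\[
v:=\eta\,\E\bigl[(|(\fc-z)^*|^2+\eta^2)^{-1}\bigr]\,,\qquad w:=\eta\,\E\bigl[(|\fc-z|^2+\eta^2)^{-1}\bigr]\,,\qquad u:=\eta+\cS w\,.
\]
Traciality gives $\avg v=\avg w$. The Hermitization of $\fc-z$ is a shifted operator-valued semicircular element, so its Cauchy transform solves the Dyson equation \cite[Chapter 9]{MS}. The diagonal entries of that equation are
\begin{equation}\label{eq:Dyson}
v^{-1}=\eta+\cS w+\tau(\eta+\cS^*v)^{-1}\,,\qquad w^{-1}=\eta+\cS^*v+\tau(\eta+\cS w)^{-1}\,.
\end{equation}
An off-diagonal entry reads $\E[(\fc-z)(|\fc-z|^2+\eta^2)^{-1}]=-zu^{-1}w$. Hence the regularized potential $V_\eta(\tau):=\avg{\E\log(|\fc-z|^2+\eta^2)}$ satisfies
\begin{equation}\label{eq:potential}
V_\eta'(\tau)=\avg{wu^{-1}}\,,\qquad \lim_{\eta\downarrow0}V_\eta(\tau)=V(\tau):=\int\log\max\{\tau,|z'|^2\}\,\mu(\dd z')\,.
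\end{equation}
The second identity follows from the definition of $\mu$ and its radial symmetry. We write
\[
F(\tau):=\mu(\{|z|^2\le\tau\})\,,\qquad\varrho:=\mu(\{0\})\,,\qquad\eps(\tau):=F(\tau)-\varrho\,.
\]
We also consider \eqref{eq:Dyson} at $\eta=0$. Solutions are always required to be positive definite. By the Woodbury identity every solution satisfies
\begin{equation}\label{eq:KKT}
v=u^{-1}-\tau u^{-1}wu^{-1}\,,\qquad \cS^*v=w^{-1}-\tau u^{-1}-\eta\,.
\end{equation}
In particular $\tau w<u$.

\begin{lemma}[Variational problem]\label{lem:var}
Let $\eta\ge0$ and let $(v,w)$ solve \eqref{eq:Dyson}. Then $(w,u)$ minimizes
\[
\Psi(x,y):=\avg{\log y}-\avg{\log x}+\tau\avg{xy^{-1}}+\eta\avg x
\]
over all positive definite $x,y\in\cB$ with $y\ge\eta+\cS x$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be admissible. Join $w$ to $x$ by the geodesic $x_t=w^{1/2}(w^{-1/2}xw^{-1/2})^tw^{1/2}$, and join $u$ to $y$ by the analogous curve $y_t$. The midpoint of a geodesic is the geometric mean $\#$ of its end points. This mean is monotone and superadditive, and $\cS(x\#x')\le\cS x\,\#\,\cS x'$ \cite{Ando}. Hence $(x_t,y_t)$ is admissible for dyadic $t\in[0,1]$, and by continuity for all such $t$.

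Along the curve the two logarithmic terms of $\Psi$ are affine in $t$. The other two are sums of real exponentials with non-negative coefficients. So $\Psi(x_t,y_t)$ is convex. By \eqref{eq:KKT} its derivative at $t=0$ is $\avg{v(\dot y_0-\cS\dot x_0)}$. This is non-negative, because $y_t-\eta-\cS x_t\ge0$ with equality at $t=0$.
\end{proof}

Let $\Lambda(\tau)$ be the infimum of $\Psi$ for $\eta=0$, and let $\rho(\cS)$ be the spectral radius of $\cS$.

\begin{proposition}\label{prop:Dyson}
There is $C_0>0$ such that for $0<\tau<\rho(\cS)$ equation \eqref{eq:Dyson} with $\eta=0$ has a solution with
\begin{equation}\label{eq:poly}
\tau^{C_0}\lesssim w\lesssim1\,,\qquad\tau^{C_0}\lesssim u\lesssim1\,.
\end{equation}
Every solution at $\eta=0$ satisfies
\begin{equation}\label{eq:F}
F(\tau)=\tau\Lambda'(\tau)=\tau\avg{wu^{-1}}\,.
\end{equation}
The measure $\mu$ is absolutely continuous away from zero. For small $\tau$ the function $F$ is a convergent power series in $\tau^{1/D}$, for some $D\in\N$.
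\end{proposition}

\begin{proof}
First let $0<\eta\le1$, and put $\xi:=w^{-1/2}uw^{-1/2}\ge\tau$. Lemma~\ref{lem:var} gives $\avg{\log\xi}\le\Psi(1,1+\cS1)\le C$. Therefore $\xi\lesssim\tau^{-C}$, and so $\cS w\lesssim\tau^{-C}w$, where $C$ may change from line to line. For $x\ge0$ with range $X$, the range of $(1+\cS)x$ is $X+\cA X$. Irreducibility and compactness thus give $(1+\cS)^Kx\gtrsim\avg x$. We conclude that $w\gtrsim\tau^{C_0}\avg w$. Exchanging $\cS$ and $\cS^*$ shows $v\gtrsim\tau^{C_0}\avg v$.

Now fix $\tau$. By \eqref{eq:Dyson} we have $\avg{v\,\cS w}\le1$, so $\avg v=\avg w$ stays bounded as $\eta\downarrow0$. Suppose it tends to zero along a sequence. Then the identity $1=w^{1/2}(\eta+\cS^*v)w^{1/2}+\tau\xi^{-1}$ gives $\xi\to\tau$. Hence $\cS w\le(\tau+o(1))w$, which contradicts $\tau<\rho(\cS)$. Thus all accumulation points of $(v,w)$ are solutions at $\eta=0$. At $\eta=0$ we may rescale $(v,w)$ to $(tv,w/t)$. Choosing $\avg w=1$ yields \eqref{eq:poly}, since $\cS1>0$.

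The function $\Lambda$ is an infimum of affine functions of $\tau$, so it is concave. By Lemma~\ref{lem:var}, $\avg{wu^{-1}}$ is a supergradient of $\Lambda$ for every solution at $\eta=0$. Hence $V_\eta'\to\Lambda'$ wherever $\Lambda$ is differentiable. As $0\le V_\eta'\le1/\tau$, dominated convergence shows that $V-\Lambda$ is constant on $(0,\rho(\cS))$. The left and right derivatives of $V$ are $F(\tau-)/\tau\le F(\tau)/\tau$, and concavity forces them to agree. This proves \eqref{eq:F}.

Since $F$ is non-decreasing and $F(\tau)/\tau$ is non-increasing, $F$ is locally Lipschitz on $(0,\rho(\cS))$. Testing $\Psi$ with $(x,\cS x)$, where $x>0$ is the Perron--Frobenius eigenvector of $\cS$ \cite{EHK}, gives
\[
\avg{\log(\xi/\tau)+\tau\xi^{-1}}\le\log(\rho(\cS)/\tau)+\tau/\rho(\cS)\,.
\]
The function $\log t+1/t$ attains its minimum $1$ only at $t=1$. So $\xi/\tau\to1$ and $F(\tau)\to1$ as $\tau\uparrow\rho(\cS)$. This proves absolute continuity.

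Finally, by \eqref{eq:Dyson} and \eqref{eq:F} the graph of $F$ over $(0,\rho(\cS))$ is a projection of a semialgebraic set. It is therefore semialgebraic by the Tarski--Seidenberg theorem \cite[Chapter 2]{BCR}. Near zero $F$ is thus a bounded branch of an algebraic function, and Puiseux's theorem applies.
\end{proof}

We denote by $\nu\in(0,\infty]$ the leading exponent in the expansion of $\eps(\tau)$, with $\nu=\infty$ if $\eps$ vanishes near zero. Since $\sigma(z)=F'(|z|^2)/\pi$, our main task is to prove $\nu=\kappa$.

By a \emph{tuple} $(b,J)$ we mean an element $J\in\cB$ together with matrices $b_1,\dots,b_m$, where $b_j$ acts between the same summands of $E$ as $a_j$. We call it \emph{normalized} if
\begin{equation}\label{eq:normalized}
\sum_jb_jb_j^*=1\,,\qquad r:=1-JJ^*\ge0\,,\qquad\sum_j\omega_j\,b_j^*rb_j=1-J^*J\,.
\end{equation}
Normalized tuples form a compact set. From now on $\eta=0$, and $w,u$ are as in \eqref{eq:poly}. We define
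\[
b_j(\tau):=u^{-1/2}a_jw^{1/2}\,,\qquad J(\tau):=\sqrt\tau\,u^{-1/2}w^{1/2}\,.
\]
By \eqref{eq:KKT} this tuple is normalized, with $r=u^{1/2}vu^{1/2}$. By \eqref{eq:F} we have $\avg{|J(\tau)|^2}=F(\tau)$.

\begin{lemma}[Flux identity]\label{lem:flux}
Let $(b,J)$ be normalized. Let $X,Y$ be cuts with $b_jX_n\subset Y_n$ and $JX_{n-1}\subset Y_n$ for all $j,n$. Let $P_n$ and $Q_n$ be the projections onto $X_n$ and $Y_n$. Then
\begin{equation}\label{eq:flux}
\avg{|J|^2}-\sum_n\avg{P_n-Q_n}=\sum_n\Bigl(\avg{Q_nJP_{n-1}^\perp J^*Q_n}+\sum_j\avg{r\,Q_nb_jP_n^\perp b_j^*Q_n}\Bigr)\,,
\end{equation}
and every term on the right is non-negative.
\end{lemma}

\begin{proof}
Since $Q_nJP_{n-1}=JP_{n-1}$, the first term in the bracket is $\avg{JJ^*Q_n}-\avg{J^*JP_{n-1}}$. Since $Q_nb_jP_n=b_jP_n$, the relations \eqref{eq:normalized} show that the sum over $j$ is $\avg{rQ_n}-\avg{(1-J^*J)P_n}$. The bracket therefore equals $\avg{Q_n-P_n}+\avg{J^*J(P_n-P_{n-1})}$, and the last term telescopes.
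\end{proof}

For a cut $U$ we apply this to $(b(\tau),J(\tau))$ with $X_n=w^{-1/2}U_n$ and $Y_n=u^{-1/2}U_n^+$. The left hand side of \eqref{eq:flux} is then $F(\tau)-\df U$.

\begin{proposition}\label{prop:atom}
We have $\varrho=\max_U\df U$, and the maximum is attained by an increasing cut. Every increasing optimal cut $W$ satisfies $W_n=E$ for $n\ge\ord W+K-1$.
\end{proposition}

\begin{proof}
The flux identity gives $\df U\le F(\tau)$ for all small $\tau$, so $\df U\le\varrho$.

For the converse, use \eqref{eq:poly} to choose a sequence $\tau\downarrow0$ along which $\log w/\log\tau\to f$ and $\log u/\log\tau\to g$ in $\cB$. We have $\Lambda=\avg{\log u}-\avg{\log w}+F$, and $\Lambda(\tau)/\log\tau\to\varrho$ by \eqref{eq:F}. Hence $\varrho=\avg{g-f}$.

Let $X(t)$ be the spectral subspace of $f$ for $(-\infty,t]$, and let $P_t$ be the corresponding spectral projection of $\log w/\log\tau$. Then $w\ge\tau^tP_t$, and therefore
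\[
2u\ge\cS w+\tau w\ge\tau^t(\cS P_t+P_{t-1})\,.
\]
For all but finitely many $t$, the bracket converges to a non-negative element with range $\cA X(t)+X(t-1)$. The min-max principle, applied in each $E_i$, gives $\avg{\mathbf 1(g\le t)}\ge\dim(\cA X(t)+X(t-1))$. Thus
\[
\varrho=\int_\R\avg{\mathbf 1(f\le t)-\mathbf 1(g\le t)}\,\dd t\le\int_0^1\df\bigl((X(t+n))_{n\in\Z}\bigr)\,\dd t\,.
\]
So almost all of the increasing cuts in the last integral have defect $\varrho$.

Finally, suppose that $W_{n-1}=W_n\notin\{0,E\}$. Deleting the term $W_n$ removes from the defect the summand $\dim W_n-\dim(\cA W_n+W_n)$, which is negative by irreducibility. Hence an increasing optimal cut increases strictly between $0$ and $E$.
\end{proof}

\section{Optimal cuts and normal forms}

This section is purely algebraic. Let $(\theta U)_n:=U_{n-1}$ be the shift, which preserves the defect. We fix an increasing optimal cut $W$ with $\ord W=0$. Then $\theta W\subset W$, and every cut lies between two shifts of $W$. We have $(U+U')^+=U^++U'^+$ and $(U\cap U')^+\subset U^+\cap U'^+$. Hence
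\[
\df(U+U')+\df(U\cap U')\ge\df U+\df U'\,,
\]
and sums and intersections of two optimal cuts are optimal.

A \emph{system} $M$ consists of a source space $M^-$, a target space $M^+$ and linear maps $a_1,\dots,a_m,\iota$ from $M^-$ to $M^+$. Both spaces are graded by a type $i\in\{1,\dots,s\}$ and a degree $n\in\Z$. The map $a_j$ preserves the degree and acts on types as the Kraus operator $a_j$ does. The map $\iota$ preserves the type and raises the degree by one. Subsystems and morphisms respect the grading and the maps, and $\dim$ counts type $i$ with weight $\alpha_i$.

A finite-dimensional system is \emph{semistable} if $\dim M^-=\dim M^+$ and $\dim N^-\le\dim N^+$ for all subsystems $N$. Semistable systems form an abelian category in which every object has finite length (see Appendix~\ref{app:systems}). The words simple, semisimple and composition factor refer to this category. A simple system is \emph{trivial} if it is spanned by vectors $e$ and $\iota e\ne0$, with $a_je=0$ for all $j$.

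The target of a simple system is spanned by the images of its source. Its source occupies an interval of degrees, since a gap would split the system into a direct sum.

A tuple $(b,J)$ defines a system $\wh E(b,J)$, with a copy of $E$ in each degree of the source and the target, and with maps $b_j$ and $\iota=J$. We abbreviate $\wh E:=\wh E(a,1)$ and identify a cut $U$ with the subsystem $(U,U^+)$ of $\wh E$. Let $U'\subset U$ be optimal. A subsystem $(X,Y)$ between them has $Y\supset X^+$, so $\sum_n(\dim X_n-\dim Y_n)\le\df X\le\varrho$. It follows that $U/U'$ is semistable, and that its semistable subsystems correspond exactly to the optimal cuts between $U'$ and $U$.

The next lemma lets us treat semistable systems as modules, in a way that is stable under perturbation. It is proved in Appendix~\ref{app:systems}.

\begin{lemma}\label{lem:module}
Let $M$ be semistable. In the space of systems on the same graded spaces, $M$ has an open neighborhood $\cO$ of semistable systems with the following property. A finitely generated free algebra $\cF$ acts on $N^-\oplus N^+$ for each $N\in\cO$, holomorphically in $N$. The submodules of $N$ are its semistable subsystems. A linear map between module subquotients of members of $\cO$ is $\cF$-linear if and only if it is a morphism of systems.
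\end{lemma}

Suppose that $M$ has length $\ell$ and carries such a module structure. Let $\mathfrak r\subset\cF$ be the ideal that annihilates all composition factors of $M$, and let $\mathfrak t$ be the ideal that annihilates the trivial ones. The image of $\mathfrak r$ in $\End(M^-\oplus M^+)$ is the Jacobson radical of the image of $\cF$. So for a submodule $N$, the module $\mathfrak rN$ is the intersection of the maximal submodules of $N$. Likewise $\mathfrak t^\ell N$ is the smallest submodule of $N$ whose quotient has only trivial factors. We set
\begin{equation}\label{eq:ideal}
\mathfrak n:=\mathfrak t^\ell\,\mathfrak r\,.
\end{equation}

\begin{lemma}\label{lem:R}
Let $U$ be an optimal cut.
\begin{enumerate}
\item[(a)] There is a largest reduced cut $U^\red\subset U$. It is the smallest optimal cut $U'\subset U$ for which $U/U'$ has only trivial factors.
\item[(b)] Both $\rad U$ and $RU=(\rad U)^\red$ are optimal cuts. If $U'\subset RU$ and $U''\supset U$ are optimal, and $\mathfrak n$ is the ideal \eqref{eq:ideal} for $U''/U'$, then $RU/U'=\mathfrak n\,(U/U')$. The map $R$ preserves finite sums and inclusions, and it commutes with $\theta$.
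\item[(c)] The limit \eqref{eq:kappa} exists, does not depend on $U$, and lies in $[1/K,K]$. Moreover $o_k:=\ord R^kW\le k\kappa+K-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $U_{n-1}\not\subset\cA U_n$. Replace $U_{n-1}$ by a subspace of complex codimension one that contains $U_{n-1}\cap\cA U_n$. Then $U_{n-1}$ and $U_n^+$ lose the same dimension, so by optimality $U_{n-1}^+$ does not change. The new cut is optimal, the quotient is trivial, and the new cut still contains every reduced cut contained in $U$. A tail on which $U_n=E$ is never altered, since $\cA E=E$. So repeating this step terminates, and it yields $U^\red$.

The target of a reduced cut is spanned by the images of the $a_j$. Hence a reduced optimal cut has no trivial quotient. If $U/U'$ has only trivial factors, then so does $U^\red/(U^\red\cap U')$, which must therefore vanish.

(b) We first show that $U_{n_0}=E$ implies $U_n=E$ for all $n\ge n_0$. Replacing all later terms by $E$ increases the defect by
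\[
\sum_{n>n_0}(\dim U_n^+-\dim U_n)=\sum_{n>n_0}(\dim U_n^+-\dim U_{n-1})\,.
\]
The terms on the right are non-negative, so they vanish. Thus $\cA U_n\subset U_{n-1}$ for $n>n_0$, and the claim follows by downward induction.

By the Jordan--H\"older theorem, every simple quotient $U/U'$ is a shift of a composition factor of $W/\theta W$. The source of $W/\theta W$ has complex dimension $K$. So $U'$ differs from $U$ in at most $K$ degrees. If $U_{n_0}=E$, the claim above now gives $U'_n=E$ for all $n\ge n_0+K$. Hence $\rad U$ is a cut. By finite dimensionality it is a finite intersection of optimal cuts, so it is optimal. We also obtain
\begin{equation}\label{eq:speed}
U_{n_0}=E\quad\Longrightarrow\quad(RU)_{n_0+K}=E\,.
\end{equation}
The formula for $RU/U'$ follows from (a) and the description of $\mathfrak r$ and $\mathfrak t^\ell$. It shows that $R$ preserves finite sums, and hence inclusions. Commutation with $\theta$ is clear.

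(c) By Proposition~\ref{prop:atom} we have $R^kW\subset\theta^{o_k-K+1}W$. Therefore $o_k-K+1$ is superadditive in $k$. Fekete's lemma gives the existence of the limit for $W$ and the stated upper bound. The limit is the same for $U$, which lies between two shifts of $W$. From \eqref{eq:speed} we get $\kappa\le K$. If $X\supsetneq\theta W$ is optimal, then $RX+\theta W\subsetneq X$. As $W/\theta W$ has length at most $K$, this gives $R^KW\subset\theta W$, and so $\kappa\ge1/K$.
\end{proof}

\begin{definition}
A \emph{normal form} consists of two pieces of data. The first is a chain of optimal cuts $C^l\supset C^{l+1}$, $l\in\Z$, with simple quotients $M_l$ and with $C^{l+L}=\theta C^l$ for some $L\in\N$. The second is a choice of graded complements of $C^{l+1}$ in $C^l$, in the source and in the target, compatible with $\theta$. They identify $\wh E^\pm$ with $\bigoplus_lM_l^\pm$.

For $k\ne l$ we write $k\to l$ if one of the maps $a_j,\iota$ has a non-zero block from $M_k^-$ to $M_l^+$. This forces $k<l$. A \emph{cycle} $\gamma$ is a path $l_0\to\dots\to l_h=l_0+pL$ with $p\ge1$. We set $\avg\gamma:=p$, and $|\gamma|$ denotes the number of non-trivial systems among $M_{l_1},\dots,M_{l_h}$.
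\end{definition}

\begin{lemma}\label{lem:gap}
Let $\lambda>0$ be rational with $\inf_k(o_k-k\lambda)>-\infty$, which holds in particular if $\lambda<\kappa$. Then there are a normal form and non-decreasing rational numbers $t_l$ with $t_{l+L}=t_l+1$, such that
\begin{equation}\label{eq:gap}
k\to l\ \text{ and }\ M_l\text{ non-trivial}\quad\Longrightarrow\quad t_l-t_k\ge\lambda\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be a denominator of $\lambda$. For $t\in\frac1d\Z$ define
\[
Z^t:=\sum_{n\in\Z,\ k\ge0,\ n+k\lambda\ge t}\theta^nR^kW\,.
\]
By assumption the orders of the summands are bounded from below. So finitely many summands suffice, and $Z^t$ is an optimal cut. It decreases in $t$, and
\begin{equation}\label{eq:Z}
Z^{t+1}=\theta Z^t\,,\qquad RZ^t\subset Z^{t+\lambda}\,.
\end{equation}
Refine the chain $(Z^t)$ periodically to a chain $(C^l)$ with simple quotients. Define $t_l\in\frac1d\Z$ by $Z^{t_l}\supset C^l\supset C^{l+1}\supset Z^{t_l+1/d}$. Let $\pi_l:C^l\to M_l$ be the quotient map.

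Suppose that $M_l$ is non-trivial, and put $Z:=Z^{t_l-\lambda+1/d}\supset C^l$. By \eqref{eq:Z} we have $RZ\subset C^{l+1}$. Let $Y:=\rad Z+C^{l+1}$. Then $Z/Y$ is semisimple and $Y/C^{l+1}$ has only trivial factors. Hence $M_l$ embeds into $Z/Y$ as a direct summand. Therefore $\pi_l$ extends to a morphism $Z\to M_l$.

Now extend all $\pi_l$ further to graded linear maps on $\wh E^\pm$. We make these choices for $0\le l<L$ and then shift them. The map $\bigoplus_l\pi_l$ is unitriangular in each degree. So the spaces $\bigcap_{l\ne k}\ker\pi_l$ are complements of $C^{k+1}$ in $C^k$, and they define a normal form.

Let $M_l$ be non-trivial, $k\ne l$ and $t_k>t_l-\lambda$. The $k$-th complement lies in $C^k\subset Z$, where $\pi_l$ commutes with $a_j$ and $\iota$. It also lies in $\ker\pi_l$. Hence all blocks from $M_k^-$ to $M_l^+$ vanish, which proves \eqref{eq:gap}.
\end{proof}

\begin{proposition}[Cycle formula]\label{prop:cycles}
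We have
\begin{equation}\label{eq:cycles}
\kappa=\max_{\text{normal forms}}\ \min_\gamma\frac{\avg\gamma}{|\gamma|}\,.
\end{equation}
Moreover $\kappa=p/q$ with $1\le p,q\le K$, and $|o_k-k\kappa|\le K$ for all $k$.
\end{proposition}

\begin{proof}
Fix a normal form. Modulo $L$ its graph is a finite directed multigraph. So the inner minimum, which we call $\kappa_*$, is either $+\infty$ or is attained on a cycle whose vertices $l_1,\dots,l_h$ are distinct modulo $L$. Let $0<\lambda\le\kappa_*$ be finite. Removing cycles from a path one at a time shows that a path with at least $k$ non-trivial vertices raises the index by at least $L\lambda(k-L)$.

We show $\kappa\ge\lambda$. Fix a large integer $l_*$. Let $I_k$ consist of all $l\ge l_*$ and of the end points of paths, possibly of length zero, that start at a non-negative index and have at least $k$ non-trivial vertices. Define $I_k'$ in the same way, but without counting the end point. Then $I_k\supset I_k'\supset I_{k+1}$, and every edge that starts in $I_k$ ends in $I_k'$. So for each of these sets $I$, the sum $M(I):=\bigoplus_{l\in I}M_l$ is a subsystem, and by counting dimensions it is an optimal cut.

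The quotient $M(I_k)/M(I_k')$ is semisimple, and $I_k'\setminus I_{k+1}$ contains only trivial vertices. Hence $RM(I_k)\subset M(I_{k+1})$, and $R^kC^0\subset M(I_k)$. Since $l_*$ is arbitrary, we obtain
\begin{equation}\label{eq:linear}
\ord R^kC^0\ge k\lambda-O(1)\,.
\end{equation}
Thus $\kappa_*\le\kappa<\infty$.

Next let $n_l$ be the lowest degree of $M_l^-$, and let $d_l:=\dim_\C M_l^-$. Then $d_0+\dots+d_{L-1}=K$. If $k\to l$, then $M_l^+$ is non-zero in some degree at most $n_k+d_k$, and so $n_l\le n_k+d_k$. Summing along a cycle with distinct vertices modulo $L$ gives $\avg\gamma\le K$. Also $|\gamma|\le L\le K$. So $\kappa_*$ belongs to the finite set of fractions in the statement.

For each rational $\lambda\in(0,\kappa)$, summing \eqref{eq:gap} along cycles shows that the normal form of Lemma~\ref{lem:gap} has $\kappa_*\ge\lambda$. As $\kappa_*$ takes finitely many values, \eqref{eq:cycles} follows.

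Finally, by \eqref{eq:linear} for a maximizing normal form, Lemma~\ref{lem:gap} applies with $\lambda=\kappa$. By \eqref{eq:Z}, $Z^0$ is an increasing optimal cut with $R^kZ^0\subset\theta^{\lfloor k\kappa\rfloor}Z^0$. Its shift of order $1-K$ contains $W$, by Proposition~\ref{prop:atom}. Hence $o_k\ge k\kappa-K$. The opposite bound is in Lemma~\ref{lem:R}(c).
\end{proof}

\section{Behavior of the Brown measure at the singularity}

We now relate the optimal cuts to the solution of the Dyson equation. The maps
\begin{equation}\label{eq:iso}
\tau^{n/2}w^{-1/2}\ \text{ on the source in degree }n\,,\qquad\tau^{n/2}u^{-1/2}\ \text{ on the target in degree }n
\end{equation}
form an isomorphism from $\wh E$ to $\wh E(b(\tau),J(\tau))$. We regard the maps of the latter system as operators on $\ell^2(\Z,E)$ and still call them $b_j$ and $J$. They satisfy \eqref{eq:normalized}.

Fix optimal cuts $C^0\supset\dots\supset C^\ell$ with simple quotients $M_l=C^l/C^{l+1}$, and let $M:=C^0/C^\ell$. Let $C^l(\tau)$ be the image of $C^l$ under \eqref{eq:iso}. Let $P_l^\pm$ be the orthogonal projections onto its source and target, and put $\Pi_l^\pm:=P_l^\pm-P_{l+1}^\pm$. Choose orthonormal bases of homogeneous vectors in the ranges of the $\Pi_l^\pm$. In these bases $C^0(\tau)/C^\ell(\tau)$ is a block triangular system $M(\tau)\cong M$ on a fixed space, with diagonal blocks $M_l(\tau)\cong M_l$.

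By compactness there is a sequence $\tau\downarrow0$ along which the tuple, the projections and the bases converge. We denote limits by the argument $0$. Implicit constants may depend on the chain.

\begin{lemma}\label{lem:blocks}
The system $M(0)$ is semistable, and $M_l(0)\cong M_l$ for all $l$. If $M_l$ is non-trivial, then along the sequence
\begin{equation}\label{eq:rows}
\norm{\Pi_l^+\,x\,(1-\Pi_l^-)}\lesssim\sqrt{\eps(\tau)}\,,\qquad x\in\{b_1,\dots,b_m,J\}\,.
\end{equation}
\end{lemma}

\begin{proof}
The limiting tuple is normalized, and $\avg{|J(0)|^2}=\varrho$. A subsystem $N$ of $M(0)$ lifts to a pair of cuts as in Lemma~\ref{lem:flux}, with $\sum_n\avg{P_n-Q_n}=\varrho+\dim N^--\dim N^+$. The lemma gives $\dim N^-\le\dim N^+$, so $M(0)$ is semistable.

Apply Lemma~\ref{lem:module} to $M(0)$. For small $\tau>0$ the modules $M_l(\tau)$ are simple and mutually isomorphic. By continuity $M_l(0)$ has the same character. In characteristic zero the character of a finite-dimensional module determines its composition factors. Hence $M_l(0)\cong M_l$.

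For $C^l(\tau)$ the left hand side of \eqref{eq:flux} is $\eps=\eps(\tau)$. Therefore
\[
\norm{P_l^+J(1-P_l^-)}\lesssim\sqrt\eps\,,\qquad\norm{r^{1/2}P_l^+b_j(1-P_l^-)}\lesssim\sqrt\eps\,.
\]
The operator in the first bound equals $P_l^+J-JP_l^-$. So $\Pi_l^+J=J\Pi_l^-+O(\sqrt\eps)$. This gives \eqref{eq:rows} for $J$, and it shows that $\Pi_l^+$ commutes with $r$ up to $O(\sqrt\eps)$. Put $r_l:=\Pi_l^+r\Pi_l^+$. Since $\Pi_l^+b_jP_{l+1}^-=0$, we get
\[
r_lb_j(1-\Pi_l^-)=r_lP_l^+b_j(1-P_l^-)=\Pi_l^+rP_l^+b_j(1-P_l^-)+O(\sqrt\eps)=O(\sqrt\eps)\,.
\]
It remains to show that at $\tau=0$ the operator $r_l$ is invertible on $\ran\Pi_l^+$ when $M_l$ is non-trivial.

At $\tau=0$ we have $\Pi_l^+J=J\Pi_l^-$. Set
\[
N^-:=\ker(1-J^*J)\cap\ran\Pi_l^-\,,\qquad N^+:=\ker r\cap\ran\Pi_l^+\,.
\]
Then $J$ maps $N^-$ bijectively onto $N^+$. By the last relation in \eqref{eq:normalized}, each $b_j$ maps $\ker(1-J^*J)$ into $\ker r$. Hence $N$ is a subsystem of $M_l(0)$. Suppose $N\ne0$, and let $e\in N^-$ be a non-zero homogeneous vector of lowest degree. The space $N^+=JN^-$ vanishes in that degree, so $\Pi_l^+b_je=0$ for all $j$. Thus $e$ and $Je$ span a trivial subsystem of the simple system $M_l(0)$. This is impossible if $M_l$ is non-trivial.
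\end{proof}

The lower bound on the mass near zero follows from this lemma.

\begin{proposition}\label{prop:lower}
We have $\nu\le\kappa$.
\end{proposition}

\begin{proof}
Fix $k\ge1$ and an optimal cut $U'\subset R^kW$ with $\ord U'>o_k$. Apply the construction above to a composition series of $M:=W/U'$. Take $\cF$ from Lemma~\ref{lem:module} for $M(0)$. It also acts on $M\cong M(\tau)$. Let $\mathfrak n=\mathfrak t^\ell\mathfrak r$ be the ideal \eqref{eq:ideal}.

Let $N(\tau)$ be obtained from $M(\tau)$ by deleting all off-diagonal blocks in the rows of the non-trivial $M_l$. By \eqref{eq:rows} we have $N(\tau)=M(\tau)+O(\sqrt\eps)$, so $N(\tau)\in\cO$ for small $\tau$. In $N(\tau)$ the trivial blocks span a submodule with only trivial factors, and the quotient is the direct sum of the non-trivial $M_l(\tau)$. The ideal $\mathfrak r$ maps $N(\tau)$ into this submodule, and $\mathfrak t^\ell$ annihilates the submodule. So $\mathfrak n$ acts as zero on $N(\tau)$.

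The action of a fixed element of $\cF$ is Lipschitz near $M(0)$. Hence each $y\in\mathfrak n$ acts on $M(\tau)$ with norm $O(\eps^{1/2})$, and each $y\in\mathfrak n^k$ acts with norm $O(\eps^{k/2})$.

By Lemma~\ref{lem:R}(b) we have $\mathfrak n^kM=R^kW/U'$. So we can fix $y\in\mathfrak n^k$ whose action on $M$ has a non-zero component with values in degree $o_k$. The system $M$ lives in non-negative degrees. By \eqref{eq:poly} and \eqref{eq:iso}, the isomorphism $M\to M(\tau)$ therefore has norm $O(\tau^{-C_0/2})$. Its inverse has norm $O(\tau^{-o_k/2})$ in degree $o_k$. Along the sequence we obtain
\[
1\lesssim\tau^{-(o_k+C_0)/2}\,\eps(\tau)^{k/2}\,.
\]
Thus $\nu\le(o_k+C_0)/k$. The exponent $C_0$ does not depend on $k$, so we may let $k\to\infty$.
\end{proof}

For the upper bound we write the variational problem in an invariant form. For invertible $g\in\cB$ let $\ld g:=\sum_i\alpha_i\log|\det g_i|^2$. For a tuple $(b,J)$ define
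\[
\Omega(b,J):=\inf\Bigl\{\avg{|gJh|^2}-\ld g-\ld h\ :\ g,h\in\cB\text{ invertible},\ \sum_j(gb_jh)(gb_jh)^*\le1\Bigr\}\,.
\]
The substitution $x=hh^*$, $y=(g^*g)^{-1}$ and Lemma~\ref{lem:var} give
\begin{equation}\label{eq:Omega}
\Omega(a,z)=\Lambda(|z|^2)\,,\quad\ \Omega(gbh,gJh)=\Omega(b,J)+\ld g+\ld h\,,\quad\ \Omega(b(\tau),J(\tau))=F(\tau)\,.
\end{equation}
The next lemma shows that perturbations in the rows of trivial blocks cost nothing, up to a harmonic function.

\begin{lemma}\label{lem:IFT}
Let $(B(\zeta),T(\zeta))$ be a tuple that is holomorphic near $\zeta=0$, with value $(B^0,T^0)$ at zero. Let $P,Q\in\cB$ be projections with
\[
B_j^0P=0\,,\qquad\sum_jB_j^0(B_j^0)^*=Q^\perp\,,\qquad T^0P=QT^0\,,
\]
such that $T^0$ maps $\ran P$ bijectively onto $\ran Q$. Suppose that $Q^\perp(B_j-B_j^0)$ and $Q^\perp(T-T^0)$ are $O(\delta)$, where $\delta$ is a fixed positive power of $|\zeta|$. Then there is a harmonic function $\chi$ with $\chi(0)=0$ such that for small $\zeta$
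\[
\Omega(B(\zeta),T(\zeta))\le\avg{|T^0|^2}+\chi(\zeta)+O(\delta^2)\,.
\]
\end{lemma}

\begin{proof}
We look for $g=1+X$ and $h=1+Y$, with $X\in\cB Q^\perp$ and $Y\in P\cB$, such that
\begin{equation}\label{eq:IFT}
\sum_jgB_jh\,(B_j^0)^*=Q^\perp\,,\qquad Q\,gTh=QT^0\,.
\end{equation}
These are equations in $\cB Q^\perp\oplus Q\cB$, and at $\zeta=0$ they are solved by $X=Y=0$. The derivative there is $(X,Y)\mapsto(X,QXT^0+T^0Y)$, which is bijective. The implicit function theorem gives a holomorphic solution.

We have $B_j^0h=B_j^0=Q^\perp B_j^0$ and $Q^\perp T^0h=Q^\perp T^0$. Also $g_0:=Q^\perp g$ satisfies $g_0=g_0Q^\perp$. Hence
\[
Q^\perp gB_jh=g_0B_j^0+O(\delta)\,,\qquad Q^\perp gTh=g_0T^0+O(\delta)\,.
\]
The first equation in \eqref{eq:IFT} now gives $g_0=Q^\perp+O(\delta)$. With the second one we get $gTh=T^0+O(\delta)$.

The differences $\beta_j:=gB_jh-B_j^0$ satisfy $Q^\perp\beta_j=O(\delta)$, $Q\beta_j=o(1)$ and $\sum_j\beta_j(B_j^0)^*=0$. For $x\ge0$ we have $x\le2QxQ+2Q^\perp xQ^\perp$. Therefore
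\[
\sum_j(gB_jh)(gB_jh)^*=Q^\perp+\sum_j\beta_j\beta_j^*\le(1+O(\delta^2))\,Q^\perp+o(1)\,Q\le1+O(\delta^2)\,.
\]
So $(g,h)$ becomes admissible after multiplying $g$ by a scalar $1-O(\delta^2)$. This proves the bound with
\[
\chi:=2\operatorname{Re}\avg{(T^0)^*(gTh-T^0)}-\ld g-\ld h\,,
\]
which is harmonic and vanishes at zero.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\nu\ge\kappa$.
\end{proposition}

\begin{proof}
Let $0<\lambda<\kappa$. Apply Lemma~\ref{lem:gap} to a rational number in $(\lambda,\kappa)$. Replace $t_l$ by $(1-c)t_l+cl/L$ with a small rational $c>0$. Then the $t_l$ are strictly increasing, and \eqref{eq:gap} holds with $\lambda$. Apply Lemma~\ref{lem:blocks} to $C^0\supset\dots\supset C^L$. For $0\le l<L$ choose homogeneous bases of $M_l^\pm$ in which $M_l$ has the matrices of $M_l(0)$, and extend this choice periodically.

\emph{Step 1: a holomorphic family.} In degree zero the chosen vectors form a source basis and a target basis of $E$. Writing $(a,1)$ in these bases gives a tuple $(\wt a,\wt J)=(g_1ah_1,g_1h_1)$ with invertible $g_1,h_1\in\cB$. Let $t^\pm\in\cB$ be the diagonal matrices that have the entry $t_l$ at basis vectors from $M_l^\pm$. Let $d$ be a common denominator of the $t_l$, and put
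\[
z:=\zeta^d\,,\qquad B_j(\zeta):=z^{t^+}\wt a_j\,z^{-t^-}\,,\qquad T(\zeta):=z^{1+t^+}\wt J\,z^{-t^-}\,,
\]
where $z^t:=\zeta^{dt}$. The system $\wh E(B,T)$ arises from $\wh E$ by multiplying the block from $M_k^-$ to $M_l^+$ by $z^{t_l-t_k}$. So the tuple is a polynomial in $\zeta$, and at $\zeta=0$ the system is the direct sum of the $M_l(0)$ and their shifts. By \eqref{eq:Omega}, with $\tau=|z|^2$,
\begin{equation}\label{eq:G}
G(\tau):=\Omega(B(\zeta),T(\zeta))=\Lambda(\tau)+c_1\log\tau+c_2
\end{equation}
for two constants $c_1,c_2$. In particular this quantity depends only on $|\zeta|$.

\emph{Step 2: identification of $G$.} Let $\zeta>0$, with $\tau$ in the sequence of Lemma~\ref{lem:blocks}. Composing the changes of variables gives $g,h\in\cB$ with $(b(\tau),J(\tau))=(gBh,gTh)$. The pair $(h^{-1},g)$, applied in every degree, is an isomorphism of the two systems. It maps $\bigoplus_{k\ge l}M_k$ onto $C^l(\tau)$. So it induces isomorphisms $\varphi_l:M_l(0)\to M_l(\tau)$. The determinant of a block triangular matrix is the product of the determinants of its diagonal blocks. Together with periodicity this gives
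\[
F(\tau)-G(\tau)=\ld g+\ld h=\sum_{l=0}^{L-1}(\ld\varphi_l^+-\ld\varphi_l^-)\,.
\]
Here $\ld$ of a graded map is the sum of $\alpha_i\log|\det|^2$ over its homogeneous pieces.

Since $\dim M_l^-=\dim M_l^+$, the $l$-th term does not change if we rescale $\varphi_l$ to have norm one. Every accumulation point of the rescaled maps is a non-zero endomorphism of the simple system $M_l(0)$. By Schur's lemma it is a scalar. Hence each term tends to zero, and $G(\tau)\to\varrho$ along the sequence.

By \eqref{eq:F} we have $\Lambda(\tau)=\varrho\log\tau+c_3+\int_0^\tau\eps(t)\,\dd t/t$, where the integral converges because $\nu>0$. The limit just found fixes the constants in \eqref{eq:G}. So for all small $\tau$
\begin{equation}\label{eq:G2}
G(\tau)=\varrho+\int_0^\tau\eps(t)\,\frac{\dd t}t\,.
\end{equation}

\emph{Step 3: the bound.} Let $P$ and $Q$ project onto the source and target basis vectors that belong to trivial blocks. On trivial blocks $B_j^0=0$ and $T^0$ is bijective. On a non-trivial block $\sum_jB_j^0(B_j^0)^*=1$, by \eqref{eq:normalized} and \eqref{eq:rows}. By \eqref{eq:gap}, Lemma~\ref{lem:IFT} applies with $\delta=|z|^\lambda$.

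Up to unitary changes of bases, $T^0$ is the limit of the block diagonal part of $J(\tau)$. Hence $\avg{|T^0|^2}\le\lim F(\tau)=\varrho$. We average the bound of Lemma~\ref{lem:IFT} over the argument of $\zeta$, which removes $\chi$. This gives $G(\tau)\le\varrho+O(\tau^\lambda)$. By \eqref{eq:G2} we conclude $\nu\ge\lambda$, and $\lambda<\kappa$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The decomposition of $\mu$ is in Proposition~\ref{prop:Dyson}, and (i) is in Proposition~\ref{prop:atom}. The limit in (ii) exists by Lemma~\ref{lem:R}. By Propositions~\ref{prop:Dyson}, \ref{prop:lower} and \ref{prop:upper}, $\eps(\tau)$ is a convergent power series in $\tau^{1/D}$ with leading exponent $\kappa$. The leading coefficient is positive because $\eps\ge0$. Termwise differentiation in $\sigma(z)=\eps'(|z|^2)/\pi$ gives \eqref{eq:main}. Part (iii) follows from Proposition~\ref{prop:cycles} and Example~\ref{ex:all}.
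\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Maximality of the chain shows that each compression is zero or irreducible. If $P$ projects onto an invariant subspace, then $\E[P^\perp\fc P\fc^*P^\perp]=P^\perp(\cS P)P^\perp=0$. So $\fc$ is block triangular. The Brown measure of a block triangular operator is the trace-weighted average of the Brown measures of its diagonal blocks \cite{Brown}, \cite[Proposition 2.24]{HS}. The block $e_l\fc e_l$ is circular over $e_l\cB e_l$ with the compressed covariance. We add the expansions \eqref{eq:main} of the non-zero blocks. Their leading coefficients are positive, so there is no cancellation.
\end{proof}

\appendix

\section{Semistable systems}\label{app:systems}

Systems are representations of a bipartite quiver, and semistability is the notion from \cite{King}. Let $N$ be the image of a morphism between semistable systems. As a subsystem it has $\dim N^-\le\dim N^+$, and as a quotient it satisfies the opposite inequality. So images, kernels and cokernels are semistable. Thus semistable systems form an abelian category, in which the Jordan--H\"older theorem and Schur's lemma hold.

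Lemma~\ref{lem:module} is the familiar localization at a determinantal semi-invariant. We derive it from the following characterization of full noncommutative rank; see \cite[Theorem 1.4]{GGOW}.

\begin{theorem}\label{thm:rank}
Let $\mathcal X\subset\C^{n\times n}$ be a linear space of matrices. Suppose that for every linear subspace $Z\subset\C^n$ the span of $\mathcal XZ$ has dimension at least $\dim_\C Z$. Then $\mathcal X\otimes\C^{d\times d}$ contains an invertible matrix for some $d\in\N$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:module}]
Choose positive integers $n_i$ such that $\sum_in_ik_i$ and $\sum_i\alpha_ik_i$ have the same sign, or both vanish, for all integer vectors with $|k_i|\le\dim_\C(M^-\oplus M^+)$. This is possible because the conditions are finitely many homogeneous linear equations and strict inequalities with integer coefficients, and they have the real solution $(\alpha_i)$.

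For a graded space $X$, let $\wt X$ arise by tensoring each piece of type $i$ with $\C^{n_i}$. Then $\wt M^-$ and $\wt M^+$ have the same complex dimension. Let $\mathcal X$ be spanned by the maps $x\otimes y:\wt M^-\to\wt M^+$, where $x$ is the restriction of some $a_j$ or of $\iota$ to one homogeneous piece, and $y$ is any matrix of the appropriate size.

Given $Z\subset\wt M^-$, let $N^-$ be the smallest graded subspace with $Z\subset\wt N^-$. Let $N^+$ be spanned by its images under the $a_j$ and $\iota$. Then $\mathcal XZ$ spans $\wt N^+$, and $\dim_\C\wt N^+\ge\dim_\C\wt N^-\ge\dim_\C Z$ by semistability. Theorem~\ref{thm:rank} gives an invertible element $\mathbf T(M)\in\mathcal X\otimes\C^{d\times d}$.

The entries of the block matrix $\mathbf T(M)$ are linear combinations of restrictions of the maps of $M$. The same combinations define $\mathbf T(N)$ for any system $N$ on the same spaces, and for its subquotients. Let $\cO$ be the set of $N$ for which $\mathbf T(N)$ is invertible. The generators of $\cF$ act on $N^-\oplus N^+$ as the projections onto the homogeneous pieces of $N^\pm$, the maps $a_j$ and $\iota$, and the block entries of $\mathbf T(N)^{-1}$. This action is holomorphic in $N$.

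For a subsystem $N'\subset N$, the map $\mathbf T(N')$ is a restriction of $\mathbf T(N)$ and hence injective. By the choice of the $n_i$ this gives $\dim N'^-\le\dim N'^+$. Equality holds if and only if $\mathbf T(N')$ is bijective, that is, if and only if $N'$ is invariant under the entries of $\mathbf T(N)^{-1}$. So $N$ is semistable, and its submodules are as claimed. Finally, $\mathbf T$ is invertible on every module subquotient. A morphism of systems intertwines $\mathbf T$, and therefore also its inverse. Conversely, an $\cF$-linear map respects the grading and the maps.
\end{proof}

\section{Examples}

Let $H$ be the cut with $H_n=0$ for $n<0$ and $H_n=E$ for $n\ge0$. It has defect zero.

\begin{example}[Independent blocks]\label{ex:KR}
Let $\cB=\C^K$. All homogeneous pieces of $\wh E$ are one-dimensional. So complements are unique, and by the Jordan--H\"older theorem all normal forms have the same blocks and the same graph, up to relabeling.

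Suppose in addition that the weights are equal and that the profile has support. Then $\dim\cA X\ge\dim X$ for all $X$. So $\varrho=0$ and $H$ is optimal. The composition factors of $H/\theta H$ are the fully indecomposable diagonal blocks in the normal form used in \cite{KR}, and none of them is trivial. Up to reversal of direction, the edges coming from the $a_j$ are the $\lhd$-edges of \cite{KR}, and those coming from $\iota$ are the $\prec$-edges. Only the latter raise the degree. Hence \eqref{eq:cycles} is the smallest proportion of $\prec$-edges on a cycle, which is the exponent found there.
\end{example}

\begin{example}[All exponents occur]\label{ex:all}
Let $p<q$. Take $K=q$ with equal weights, and let the profile be the adjacency matrix of a directed $q$-cycle with loops at $q-p$ vertices. The cycle is its only positive diagonal, so there are $q$ blocks of size one. The graph of Example~\ref{ex:KR} is a $q$-cycle of $\iota$-edges, of which $q-p$ are doubled by an $a_j$-edge. Thus $\kappa=p/q$.

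Let $p\ge q$. Take $K=p$ and $(\cS x)_i=x_{i+1}$, with indices modulo $p$. Choose weights whose minimum $\alpha$ is attained exactly $q$ times. By \eqref{eq:normalized} the number $y:=\alpha_i(1-J_i(\tau)^2)$ does not depend on $i$. Also $\prod_iJ_i(\tau)^2=\tau^p$. Hence
\[
F(\tau)=1-py\,,\qquad\prod_{i=1}^p(1-y/\alpha_i)=\tau^p\,,\qquad0<y<\alpha\,.
\]
So $\varrho=1-p\alpha$, and $\eps(\tau)$ is of order $\tau^{p/q}$. Again $\kappa=p/q$.
\end{example}

\begin{example}[Dependence on the normal form]\label{ex:cancel}
Let $\cB=\C^{4\times4}$. Let $Te_i=e_{i+1}$ be the cyclic shift, and let $Ne_3=e_1$, $Ne_4=e_2$, $Ne_1=Ne_2=0$. Take $a_1=T^{-1}$ and $a_2=NT^{-1}$. The matrices $T$ and $NT^2=\operatorname{diag}(1,1,0,0)$ generate $\cB$, so $\cS$ is irreducible.

Since $a_1$ is invertible, $\varrho=0$. The optimal cuts are the cuts $U_n=TY_n$ with $NY_n+TY_{n-1}\subset Y_n$. All of them are reduced, and $R$ replaces $Y_n$ by $NY_n+TY_{n-1}$. As $(NT^2)^k\ne0$, we get $\ord R^{3k}H\le2k$, and so $\kappa\le2/3$.

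Any basis $(f_i)$ in which $N$ is strictly upper triangular gives a normal form, with source basis $(Tf_i)$ and target basis $(f_i)$. In it $a_1,a_2,\iota$ have the matrices of $1,N,T$. For $f_i=e_i$ the cycle minimum is $2/3$, so $\kappa=2/3$. For the basis $e_1+e_2,\ e_1-e_2,\ e_3+e_4,\ e_3-e_4$ we have $Nf_3=f_1$, and $Tf_1$ has a non-zero $f_3$-component. This normal form has a cycle of ratio $1/2<\kappa$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
We use Nisan's minimal linearization \cite{Nisan}. Let $p:=\deg f$. For a polynomial $g$ without constant term write $g=\sum_j(\partial_jg)x_j$. Let $E_i$ be the span of the $i$-fold derivatives of $f$. Identify $1\in E_p$ with $f\in E_0$, read indices modulo $p$, and put $E:=E_0\oplus\dots\oplus E_{p-1}$. Choose scalar products on the $E_i$ and equal weights $1/K$.

The number $\dim_\C E_i$ is the rank of the coefficient matrix of $f$ when words are split before their last $i$ letters. A split between two factors has rank one. A split inside $f_l$ has the same rank as the corresponding split of $f_l$, which is at least two. So exactly $q$ of the $p$ spaces $E_i$ are one-dimensional.

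The covariance maps of $\fc:=\sum_j\partial_j\otimes\fc_j$ preserve $\cB$, so $\fc$ is circular over $\cB$. Every non-zero vector in $E_i$ has a non-zero derivative in $E_p=E_0$, and $\cA E_i=E_{i+1}$. Hence $\cS$ is irreducible. The operator $\fc^p$ is block diagonal. Its blocks are the cyclic rotations of a single product, and one of them is $f(\fc_1,\dots,\fc_m)$. For the unnormalized trace, $XY$ and $YX$ have the same Brown measure away from zero, and Brown measures are compatible with powers \cite{Brown}. So the image of $\mu$ under $z\mapsto z^p$ is
\begin{equation}\label{eq:push}
\frac pK\,\mu_f+\Bigl(1-\frac pK\Bigr)\delta_0\,,
\end{equation}
where $\mu_f$ is the Brown measure of $f(\fc_1,\dots,\fc_m)$.

A cut splits into $p$ independent strands $X_n=U_n\cap E_{i-n}$, one for each $i$. By telescoping, $\df U=1-\sum_n(\dim U_n^+-\dim U_{n-1})$. Let $n_0$ be the last degree in which a given strand is a proper subspace of $E_{i-n}$. The strand contributes at least $1/K$ to the sum, through the term $n_0+1$. A reduced strand contributes exactly $1/K$ if and only if $X_{n_0}$ is a hyperplane and $X_{n-1}=\cA X_n$ for all $n\le n_0$. Since $\cA$ annihilates no non-zero subspace, this means that $X_n=0$ for $n\le n_0$ and $\dim_\C E_{i-n_0}=1$.

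It follows that $\varrho=1-p/K$, so $\mu_f$ has no atom at zero by \eqref{eq:push}. It also follows that a reduced optimal cut is a choice of one jump position on each strand. There are $q$ admissible positions in any $p$ consecutive degrees.

Let $U$ be reduced and optimal, and let $U'$ range over the maximal optimal cuts strictly below $U$. Then $U/U'^{\,\red}$ has exactly one non-trivial factor. Any non-zero quotient of a reduced optimal cut has at least one. So the cuts $U'^{\,\red}$ are exactly the maximal reduced optimal cuts strictly below $U$. Each of them moves one jump to the next admissible position. The cut $RU$ is the largest reduced cut contained in all of them, so it moves every jump by one position. Therefore $\kappa=p/q$.

By \eqref{eq:push} we have $\mu_f(\{|z|^2\le\tau\})=\frac Kp\,\eps(\tau^{1/p})$. This is a convergent Puiseux series with leading exponent $1/q$ and positive leading coefficient. Differentiating it completes the proof.
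\end{proof}

\end{document}
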